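\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{$G_{2}$-instantons on the $7$-sphere with integral Chern-Simons value}
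\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Donaldson, recorded by Waldron, predicts that every $G_{2}$-instanton on the round $S^{7}$ with integral Chern-Simons value is pulled back by a Hopf fibration. We give explicit counterexamples with holonomy $SO(21)$, and with holonomy $SO(n)$ and $SU(n)$ for every $n\geq 168$. They are deformations of pullbacks, yet they come from no manifold of lower dimension. In the other direction, we carry Y.~Wang's Chern-Simons argument from trivial circle bundles to the Hopf fibration. This proves the conjecture, in every rank, for instantons which are close to a pullback and invariant under a quarter turn of the fibres. The examples show that a half turn is not enough. The conjecture restricted to structure group $SU(2)$ remains open.
\end{abstract}

\section{Introduction}
\subsection{Motivation and Background}
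In the $7$-dimensional gauge theory of Donaldson-Thomas \cite{DT}, there are few bundles on which all instantons are known. One case is due to Y.~Wang \cite{Wang}. If $X$ is a closed $6$-manifold with a half-closed $SU(3)$-structure, then every $G_{2}$-instanton on a pullback bundle over $X\times S^{1}$ comes from a Hermitian Yang-Mills connection on $X$, through a ``broken gauge'' which need not close up around the circle. His proof views the instanton as a closed gradient line of a Chern-Simons functional, and such a line is stationary modulo gauge.

The round $S^{7}$, whose instantons are the cross-sections of conical $Spin(7)$-instantons, is a non-trivial circle bundle over $\CP^{3}$. Hermitian Yang-Mills connections on $\CP^{3}$ pull back to $G_{2}$-instantons, and so do anti-self-dual (ASD) instantons on $S^{4}$. Waldron \cite{Waldron} found the infinitesimal deformations of the pullback of any irreducible ASD instanton, and determined the component of the moduli space containing the standard one. See also Han-Wen \cite{HW} on the Morse index. Not every instanton is a pullback, as the canonical connection on $TS^{7}$ shows (see \cite{HN}). The following is the expected substitute for Wang's theorem.

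\begin{conj}[Donaldson, see {\cite[Section 1.2]{Waldron}}]\label{conj}
A $G_{2}$-instanton on the round $S^{7}$ whose Chern-Simons value is an integer is a pullback.
\end{conj}

We consider this for arbitrary unitary structure group. Direct sums of pullbacks along different Hopf fibrations are obvious exceptions, so the substance of the question lies with connections of full holonomy. We show that the conjecture fails for these too, and that it fails arbitrarily close to irreducible pullbacks. We also find the amount of symmetry along the fibres which restores it near a pullback. Sections \ref{sec sphere} and \ref{sec inst} fix the terms used in the statement.

\subsection{The round $G_{2}$-structure and the Hopf fibrations}\label{sec sphere}
\begin{Def}
Let $S^{7}$ be the unit sphere in $\HH^{2}$. For a unit imaginary quaternion $\nu$, let $I_{\nu}$ be right multiplication by $\nu$, with K\"ahler form $\varpi_{\nu}$. The Cayley form and the round $G_{2}$-structure are
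\[
\Psi=\tfrac12(\varpi_{\bi}^{2}+\varpi_{\bj}^{2}-\varpi_{\bk}^{2}),\qquad \phi=(\partial_{r}\lrcorner\Psi)|_{S^{7}},\qquad \psi=\star\phi=\Psi|_{S^{7}}.
\]
They satisfy $d\phi=4\psi$. An orthogonal complex structure $I$ on $\HH^{2}$ is \emph{compatible} if $\Psi=\frac12\varpi_{I}^{2}+\re\Omega$ for a constant $(4,0)$-form $\Omega$.
\end{Def}

For $s\in\R$ let $\nu(s)=\bi\cos s+\bj\sin s$. Then $I_{\nu(s)}$ is compatible, because
\[
\Psi=\tfrac12\varpi_{\nu(s)}^{2}+\tfrac12\re\big(\varpi_{\nu(s+\pi/2)}\pm i\varpi_{\bk}\big)^{2}.
\]

A compatible $I$ defines a Hopf fibration $\pi_{I}:S^{7}\to\CP^{3}$. Its fibres are the orbits of $\xi(x)=Ix$ and have length $2\pi$. Let $\eta_{I}$ be the $1$-form dual to $\xi$, let $\omega=\frac12d\eta_{I}$, and let $\Omega_{T}=\partial_{r}\lrcorner\Omega$. The forms $\omega,\Omega_{T}$ are horizontal, and
\begin{equation}\label{equ split}
\phi=\eta_{I}\wedge\omega+\re\Omega_{T},\qquad \psi=\tfrac12\omega^{2}-\eta_{I}\wedge\im\Omega_{T},\qquad vol=\tfrac16\eta_{I}\wedge\omega^{3}.
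\end{equation}
The form $\omega$ descends to the Fubini-Study form for which lines have area $\pi$.

\subsection{Instantons, pullbacks, and Chern-Simons values}\label{sec inst}
All bundles are Hermitian, and all connections and gauges are smooth and unitary. We use the inner product $\langle X,Y\rangle=-\tr(XY)$ on skew-adjoint endomorphisms, and $\|\cdot\|$ is the $L^{2}$-norm.

\begin{Def}
A connection $A$ over $S^{7}$ is a \emph{$G_{2}$-instanton} if $\star(F_{A}\wedge\phi)=-F_{A}$, or equivalently $F_{A}\wedge\psi=0$. The \emph{Chern-Simons value} of a connection is
\begin{equation}
CS(A)=\frac{1}{16\pi^{4}}\int_{S^{7}}\tr(F_{A}\wedge F_{A})\wedge\phi .
\end{equation}
\end{Def}

\begin{Def}
A connection $B$ on $E\to\CP^{3}$ is \emph{Hermitian Yang-Mills} if $F_{B}$ is primitive of type $(1,1)$. A connection over $S^{7}$ is a \emph{pullback} if it is gauge equivalent to $\pi_{I}^{*}B$ for some compatible $I$ and some Hermitian Yang-Mills $B$.
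\end{Def}

By \eqref{equ split}, every horizontal primitive $(1,1)$-form satisfies the instanton equation, so pullbacks are $G_{2}$-instantons. They include the pullbacks of ASD instantons by the quaternionic Hopf fibration $S^{7}\to S^{4}$, and all $Spin(7)$-rotations of these. We identify $H^{4}(\CP^{3};\Z)$ with $\Z$. If $c_{1}(E)=0$, Chern-Weil theory gives, for any connection $B$ on $E$,
\begin{equation}\label{equ CW}
CS(\pi_{I}^{*}B)=\frac{1}{16\pi^{4}}\int_{S^{7}}\tr(F_{B}\wedge F_{B})\wedge\eta_{I}\wedge\omega=c_{2}(E).
\end{equation}
In particular, an ASD instanton of charge $\kappa$ pulls back to an instanton with $CS=\kappa$.

The Hopf circle action lifts tautologically to $\pi_{I}^{*}E$. We write $\Lie$ for the derivative along this action and $\gamma$ for the \emph{quarter turn}, which covers $x\mapsto Ix$. The \emph{vertical component} of a connection $A$ on $\pi_{I}^{*}E$ is the endomorphism $\chi_{A}=\nabla^{A}_{\xi}-\Lie$.

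\subsection{Main Statement}
Part $\mathbb{I}$ below disproves Conjecture \ref{conj}. Part $\mathbb{II}$ is the form of Wang's theorem which survives on the Hopf fibration.

\begin{thm}\label{Thm}
$\mathbb{I}$: Let $m_{0},m_{1}\geq1$ and $\max(m_{0},m_{1})\leq l\leq m_{0}+m_{1}$ be integers. Put $m=m_{0}+m_{1}$ and $n=5m_{0}+13m_{1}+3l$. Let $G=SO(n)$. If $m_{0},m_{1}\geq2$ and $l\geq3$, we also allow $G=SU(n)$. On a bundle of rank $n$ over $S^{7}$, there is a smooth family $A_{s}$, $s\in\R^{m}$, of $G_{2}$-instantons with the following properties.
\begin{enumerate}
\item $CS(A_{s})=36m_{1}+4l$. Each $A_{s}$ is joined by a path of $G_{2}$-instantons to the pullback of an ASD instanton on $S^{4}$.
\item If $s_{1}\equiv\dots\equiv s_{m}$ modulo $\pi$, then $A_{s}$ is a pullback. Otherwise $X\lrcorner F_{A_{s}}\neq0$ for every non-zero $X\in TS^{7}$. In that case $A_{s}$ is not pulled back, even locally, by any map to a manifold of lower dimension.
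\item The holonomy group of $A_{s}$ is $G$.
\item $A_{s}$ and $A_{s'}$ are gauge equivalent if and only if $s-s'\in\pi\Z^{m}$.
\end{enumerate}

$\mathbb{II}$: Let $I$ be compatible, and let $E\to\CP^{3}$ be a bundle of any rank with $c_{1}(E)=0$.
\begin{enumerate}
\item Let $A$ be a $\gamma$-invariant $G_{2}$-instanton on $\pi_{I}^{*}E$ whose vertical component has operator norm at most $\frac15$ everywhere. Then $CS(A)\geq c_{2}(E)$. Equality holds if and only if $A$ is gauge equivalent to $\pi_{I}^{*}B$ for a Hermitian Yang-Mills connection $B$ on $E$.
\item For every Hermitian Yang-Mills connection $B$ on $E$, there is a $C^{1}$-neighborhood of $\pi_{I}^{*}B$ in which every $\gamma$-invariant $G_{2}$-instanton with integral Chern-Simons value is a pullback.
\item If $\gamma$ is replaced by the half turn $\gamma^{2}$, then statement 2 fails for some $E$ and some irreducible $B$.
\end{enumerate}
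\end{thm}

\begin{rmk}
By $\mathbb{I}.4$ and $\mathbb{I}.2$, the gauge classes $[A_{s}]$ form an $m$-torus in which the pullbacks are the diagonal circle. The conclusion does not depend on conventions. By $\mathbb{I}.1$, the Chern-Simons value is that of an ASD pullback, however the functional is normalized. By $\mathbb{I}.2$, no wider notion of pullback would help.
\end{rmk}

\begin{rmk}
We do not decide Conjecture \ref{conj} for structure group $SU(2)$, nor for any $SU(n)$ with $n<21$ if full holonomy is required. In rank two we prove only part $\mathbb{II}$.
\end{rmk}

\subsection{Ideas of the proof}
Step 1: We follow Wang \cite{Wang} in comparing the motion of an instanton along the circle with a Chern-Simons term. On a product this term vanishes. On the Hopf fibration it is the symplectic area of a loop of connections (Proposition \ref{prop identity}). We remove the monodromy with a broken gauge (Lemma \ref{lem gauge}) and bound the area by Wirtinger's inequality. A Fourier mode of frequency $f>0$ along the fibres then contributes at least a positive multiple of $f(f-2)$. Quarter-turn symmetry forces $f\geq4$, and $\mathbb{II}.1$ follows.

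Step 2: Frequency two is exactly critical, and it is the frequency with which the Hopf flow of $I_{\bi}$ turns $\bj$ and $\bk$. So we look for deformations which rotate $I_{\bi}$ towards $I_{\bj}$ on only part of the bundle. We build $Sp(2)$-invariant Hermitian Yang-Mills connections, which we call links, and attach them along a common summand. Their interaction is an ASD form, so the instanton equation does not see it. Each link can therefore be rotated independently (Proposition \ref{prop chain}).

Step 3: The connections are homogeneous, so their holonomy and gauge equivalence are questions of linear algebra.

Describing invariant connections by chains of intertwiners is standard. See \cite{AG}, and \cite{GLPS} for the Hermitian Yang-Mills equation on cones over $S^{7}$. A single link is a homogeneous Hermitian Yang-Mills connection, and we claim no novelty for it. What is new, to our knowledge, is that links which are holomorphic for different complex structures can be joined. This resembles the bending of flat connections \cite{JM}. Lemma \ref{lem pointwise} is a Sasakian version of identities used by Lewis \cite{Lewis} and Wang \cite{Wang}.

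\subsection{Simple examples}
\begin{cor}
Conjecture \ref{conj} has a counterexample with holonomy $SO(21)$ and $CS=40$, and one with holonomy $SU(45)$ and $CS=84$. For every $n\geq168$, it has counterexamples with holonomy $SO(n)$ and with holonomy $SU(n)$.
\end{cor}
\begin{proof}
For the first two, take $(m_{0},m_{1},l)=(1,1,1)$ and $(2,2,3)$. For $n\geq168$, choose $0\leq e\leq7$ with $3e\equiv n-91$ modulo $8$. Take $m_{1}=7$, $m_{0}=(n-91-3e)/8\geq7$ and $l=m_{0}+e$.
\end{proof}

Section \ref{sec chains} constructs the instantons. Section \ref{sec CS} treats the Chern-Simons functional, and Section \ref{sec hol} treats holonomy and gauge equivalence. Two elementary lemmas are left to the Appendix.

\section{Preliminary on links and chains}\label{sec chains}
\subsection*{The structure equations}
We represent quaternions by $2\times2$ complex matrices, with $\bi=\diag(i,-i)$, $\bj=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $\bk=\bi\bj$. The first column defines a principal bundle $Sp(2)\to S^{7}$ with group $H=\{\diag(1,h)\}\cong SU(2)$. Write the Maurer-Cartan form of $Sp(2)$ as
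\[
\begin{pmatrix}\eta&-\theta^{*}\\ \theta&\alpha\end{pmatrix},\qquad
\eta=\begin{pmatrix}i\eta_{1}&-\bar\zeta\\ \zeta&-i\eta_{1}\end{pmatrix},\qquad
\theta=\begin{pmatrix}\theta_{1}&-\bar\theta_{2}\\ \theta_{2}&\bar\theta_{1}\end{pmatrix}.
\]
Then $\alpha$ is a connection on this principal bundle, and
\begin{equation}\label{equ MC}
d\eta+\eta\wedge\eta=\theta^{*}\wedge\theta,\qquad d\theta+\alpha\wedge\theta=-\theta\wedge\eta,\qquad d\alpha+\alpha\wedge\alpha=\theta\wedge\theta^{*}.
\end{equation}
Put $\sigma=\bar\theta_{1}\wedge\theta_{1}+\bar\theta_{2}\wedge\theta_{2}$ and $\theta_{12}=\theta_{1}\wedge\theta_{2}$. The first equation reads
\begin{equation}\label{equ deta}
i\,d\eta_{1}=\bar\zeta\wedge\zeta+\sigma,\qquad d\zeta=2i\eta_{1}\wedge\zeta+2\theta_{12}.
\end{equation}

In the moving frame, the forms $(dr+\eta,\theta)$ are quaternionic coordinates on $\HH^{2}$, and $I_{\bi}$ multiplies their first columns by $i$. So $\zeta,\theta_{1},\theta_{2}$ is a unitary coframe of horizontal $(1,0)$-forms for $I_{\bi}$.

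Let $\Lambda^{-}$ be the complex span of the entries of $\theta\wedge\theta^{*}$, that is, of
\[
\theta_{1}\wedge\bar\theta_{2},\qquad \theta_{2}\wedge\bar\theta_{1},\qquad \theta_{1}\wedge\bar\theta_{1}-\theta_{2}\wedge\bar\theta_{2}.
\]
These are the ASD forms pulled back from $S^{4}$. The group $H$ acts on $\Lambda^{-}$ by its adjoint representation. \textbf{Convention}: between $2$-forms, the sign $\equiv$ means equality modulo $\Lambda^{-}$-valued forms. Thus $F_{\alpha}\equiv0$ in every associated bundle.

\begin{rmk}\label{rmk rotate}
For $s\in\R$ let $g=e^{s\bk/2}$. The triple $(g^{-1}\eta g,\theta g,\alpha)$ again satisfies \eqref{equ MC}, and it defines the same $\Lambda^{-}$. We call it the \emph{frame at angle $s$}. Since $g\bi g^{-1}=\nu(s)$, its entries $\zeta,\theta_{1},\theta_{2}$ form a unitary coframe of horizontal $(1,0)$-forms for $I_{\nu(s)}$. Every formula below therefore holds in the frame at any angle. Let $\Lambda_{s}$ be the space of horizontal primitive $(1,1)$-forms for $I_{\nu(s)}$. Then $\Lambda^{-}\subset\Lambda_{s}=\Lambda_{s+\pi}$, and the elements of $\Lambda_{s}$ satisfy the instanton equation.
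\end{rmk}

Let $S_{k}=Sym^{k}\C^{2}$ be the representation of $H$ on polynomials of degree $k$ in the basis $z_{1},z_{2}$ of $\C^{2}$. We use the inner product for which $\partial_{a}=\partial/\partial z_{a}$ is adjoint to multiplication by $z_{a}$. The columns of $\theta$ define $1$-forms with values in $Hom(S_{k},S_{k+1})$:
\[
P=\theta_{1}z_{1}+\theta_{2}z_{2},\qquad Q=-\bar\theta_{2}z_{1}+\bar\theta_{1}z_{2}.
\]
They are $H$-equivariant and vanish along $H$, so they descend to the associated bundles on $S^{7}$. Their adjoints are $P^{*}=\bar\theta_{1}\partial_{1}+\bar\theta_{2}\partial_{2}$ and $Q^{*}=-\theta_{2}\partial_{1}+\theta_{1}\partial_{2}$. Let $D$ be the covariant exterior derivative of $\alpha$.

\begin{lem}\label{lem PQ}
As operators on $S_{k}$,
\begin{align}
&DP=i\eta_{1}\wedge P+\zeta\wedge Q, && DQ=-\bar\zeta\wedge P-i\eta_{1}\wedge Q,\label{equ DP}\\
&P^{*}\wedge P\equiv-Q^{*}\wedge Q\equiv\tfrac{k+2}{2}\sigma, && Q^{*}\wedge P=(k+2)\theta_{12},\label{equ down}\\
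&Q\wedge Q^{*}\equiv-P\wedge P^{*}\equiv\tfrac{k}{2}\sigma, && P\wedge Q^{*}=-k\theta_{12},\label{equ up}\\
&P\wedge P=Q\wedge Q=0, && P\wedge Q=-Q\wedge P\equiv0.\label{equ twice}
\end{align}
\end{lem}
\begin{proof}
The two equations in \eqref{equ DP} are the columns of the second equation in \eqref{equ MC}. For \eqref{equ down} and \eqref{equ up}, expand the products and use
\[
\bar\theta_{1}\wedge\theta_{1}\equiv\bar\theta_{2}\wedge\theta_{2}\equiv\tfrac12\sigma,\qquad \bar\theta_{1}\wedge\theta_{2}\equiv\bar\theta_{2}\wedge\theta_{1}\equiv0,
\]
together with $\sum z_{a}\partial_{a}=k$ and $\sum\partial_{a}z_{a}=k+2$. For \eqref{equ twice}, note that $z_{1},z_{2}$ commute, and
\[
P\wedge Q=-\theta_{1}\wedge\bar\theta_{2}\,z_{1}^{2}+(\theta_{1}\wedge\bar\theta_{1}-\theta_{2}\wedge\bar\theta_{2})z_{1}z_{2}+\theta_{2}\wedge\bar\theta_{1}\,z_{2}^{2}.\qedhere
\]
\end{proof}

\subsection*{A single link}
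\begin{Def}\label{Def link}
Let $k\geq0$ be even, $t\in[-1,1]$ and $s\in\R$. Let $M=S_{k+1}\oplus S_{k+1}=S_{k+1}\otimes\C^{2}$. The \emph{link} of type $k$, parameter $t$ and angle $s$ is the following skew-adjoint $1$-form on $S_{k}\oplus M\oplus S_{k+2}$, written in the frame at angle $s$:
\[
a=\begin{pmatrix}0&-L^{*}&0\\ L&K&-R^{*}\\ 0&R&0\end{pmatrix},\quad
L=\lambda\begin{pmatrix}Q\\P\end{pmatrix},\quad
K=\begin{pmatrix}i\eta_{1}&-t\bar\zeta\\ t\zeta&-i\eta_{1}\end{pmatrix},\quad
R=\rho\,(P,\ Q).
\]
The constants $\lambda,\rho\geq0$ are given by
\begin{equation}\label{equ constants}
\lambda^{2}=\frac{(3+t)(1-t)}{2(k+1)},\qquad \rho^{2}=\frac{(3-t)(1+t)}{2(k+3)}.
\end{equation}
We call $S_{k}$ and $S_{k+2}$ the \emph{ends} of the link.
\end{Def}

\begin{lem}\label{lem link}
Let $\beta=\bar\zeta\wedge\zeta-\frac12\sigma$. The blocks of the skew-adjoint form $\mathcal G=Da+a\wedge a$ satisfy $\mathcal G_{11}\equiv\mathcal G_{33}\equiv\mathcal G_{31}\equiv0$ and
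\[
\mathcal G_{21}=(1+t)\lambda\begin{pmatrix}-\bar\zeta\wedge P\\ \zeta\wedge Q\end{pmatrix},\quad
\mathcal G_{22}\equiv(1-t^{2})\begin{pmatrix}\beta&0\\0&-\beta\end{pmatrix},\quad
\mathcal G_{32}=(1-t)\rho\,(\zeta\wedge Q,\ -\bar\zeta\wedge P).
\]
Consequently $\mathcal G$ takes values in $\Lambda_{s}$, and $\mathcal G\equiv0$ when $t=1$.
\end{lem}
\begin{proof}
We have
\[
\mathcal G_{11}=-\lambda^{2}(Q^{*}\wedge Q+P^{*}\wedge P),\qquad \mathcal G_{33}=-\rho^{2}(P\wedge P^{*}+Q\wedge Q^{*}),
\]
and $\mathcal G_{31}=\lambda\rho(P\wedge Q+Q\wedge P)$. All three are $\equiv0$ by Lemma \ref{lem PQ}. Next, $\mathcal G_{21}=DL+K\wedge L$ and $\mathcal G_{32}=DR+R\wedge K$. By \eqref{equ DP}, their entries are $\lambda$ or $\rho$ times
\begin{align*}
DQ+i\eta_{1}\wedge Q-t\bar\zeta\wedge P&=-(1+t)\bar\zeta\wedge P, & DP+t\zeta\wedge Q-i\eta_{1}\wedge P&=(1+t)\zeta\wedge Q,\\
DP+P\wedge i\eta_{1}+tQ\wedge\zeta&=(1-t)\zeta\wedge Q, & DQ-tP\wedge\bar\zeta-Q\wedge i\eta_{1}&=-(1-t)\bar\zeta\wedge P.
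\end{align*}

It remains to compute $\mathcal G_{22}=dK+K\wedge K-L\wedge L^{*}-R^{*}\wedge R$. Put $p=\frac{k+1}{2}\lambda^{2}$ and $q=\frac{k+3}{2}\rho^{2}$. By \eqref{equ deta}, and by \eqref{equ down} and \eqref{equ up} on $S_{k+1}$, the first columns of the three terms are
\[
dK+K\wedge K:\begin{pmatrix}(1-t^{2})\bar\zeta\wedge\zeta+\sigma\\ 2t\theta_{12}\end{pmatrix},\quad
L\wedge L^{*}:\begin{pmatrix}p\sigma\\ -2p\theta_{12}\end{pmatrix},\quad
R^{*}\wedge R:\begin{pmatrix}q\sigma\\ 2q\theta_{12}\end{pmatrix},
\]
modulo $\Lambda^{-}$. By \eqref{equ constants}, $q-p=t$ and $p+q=\frac12(3-t^{2})$. So the first column of $\mathcal G_{22}$ is $\equiv((1-t^{2})\beta,0)$. In each of the three terms, the lower diagonal entry is $\equiv$ minus the upper one. The remaining entry follows from skew-adjointness.

Finally, $P$ has type $(1,0)$ and $Q$ has type $(0,1)$, and neither involves $\zeta$. So $\bar\zeta\wedge P$ and $\zeta\wedge Q$ are primitive of type $(1,1)$, as is $\beta$. When $t=1$ we have $\lambda=0$, and the other terms carry a factor $1-t$.
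\end{proof}

\subsection*{Joining links at different angles}
\begin{Def}\label{Def chain}
Let $m_{0},m_{1},l$ be as in Theorem \ref{Thm}. Call an index $\mu\in\{1,\dots,m\}$ \emph{lower} if $\mu\leq m_{0}$, and \emph{upper} otherwise. Choose vectors $w_{\mu}\in\C^{l}$ such that the lower ones are orthonormal and the upper ones are orthonormal. Let $M_{\mu}=S_{1}\otimes\C^{2}$ for lower $\mu$, and $M_{\mu}=S_{3}\otimes\C^{2}$ for upper $\mu$. Put
\[
V=(S_{2}\otimes\C^{l})\oplus\bigoplus_{\mu\ \mathrm{lower}}(S_{0}\oplus M_{\mu})\oplus\bigoplus_{\mu\ \mathrm{upper}}(M_{\mu}\oplus S_{4}),\qquad \dim V=n.
\]
Given $t\in[-1,1]^{m}$ and $s\in\R^{m}$, let $a_{\mu}$ be the link with parameter $t_{\mu}$ and angle $s_{\mu}$,
\begin{itemize}
\item of type $0$ on $S_{0}\oplus M_{\mu}\oplus(S_{2}\otimes w_{\mu})$, if $\mu$ is lower;
\item of type $2$ on $(S_{2}\otimes w_{\mu})\oplus M_{\mu}\oplus S_{4}$, if $\mu$ is upper.
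\end{itemize}
We extend $a_{\mu}$ by zero on the orthogonal complement. The \emph{chain} is the connection
\[
A_{t,s}=\alpha+\sum_{\mu}a_{\mu}\qquad\text{on}\quad Sp(2)\times_{H}V\to S^{7}.
\]
A subscript $\mu$ marks the objects belonging to the link $a_{\mu}$.
\end{Def}

\begin{prop}\label{prop chain}
The curvature of $A_{t,s}$ is $\equiv\sum_{\mu}\mathcal G_{\mu}$. Consequently, $A_{t,s}$ is a $G_{2}$-instanton for all $t$ and $s$.
\end{prop}
\begin{proof}
The curvature is $F_{\alpha}+\sum_{\mu}\mathcal G_{\mu}+\sum_{\mu\neq\mu'}a_{\mu}\wedge a_{\mu'}$. Two distinct lower links act on orthogonal subspaces, and so do two distinct upper links. Their products therefore vanish.

Let $\mu$ be lower and $\mu'$ upper. The only non-zero block of $a_{\mu'}\wedge a_{\mu}$ is
\[
\langle w_{\mu},w_{\mu'}\rangle\,L_{\mu'}\wedge R_{\mu}:\ M_{\mu}\to M_{\mu'}.
\]
At any angle, the forms $P,Q$ are constant linear combinations of those at angle $0$. So this block is $\equiv0$ by \eqref{equ twice}, whatever $s_{\mu}$ and $s_{\mu'}$ are. Taking adjoints, $a_{\mu}\wedge a_{\mu'}\equiv0$ as well.

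Thus the curvature takes values in $\sum_{\mu}\Lambda_{s_{\mu}}$, by Lemma \ref{lem link}. The instanton equation is linear in the curvature, and it holds on each $\Lambda_{s_{\mu}}$.
\end{proof}

We now fix the family in Theorem \ref{Thm}. Choose \emph{distinct} $t_{\mu}\in(0,1)$, and choose the $w_{\mu}$ so that
\begin{equation}\label{equ linked}
\text{the } w_{\mu}\text{ span }\C^{l},\quad\text{and}\quad\langle w_{\mu},w_{\mu'}\rangle\neq0\ \text{ whenever $\mu$ is lower and $\mu'$ is upper}.
\end{equation}
If $G=SO(n)$, we take all $w_{\mu}\in\R^{l}$. If $G=SU(n)$, we require
\begin{equation}\label{equ nonreal}
\tr(p_{1}\,p_{m_{0}+1}\,p_{2}\,p_{m_{0}+2})\notin\R,
\end{equation}
where $p_{\mu}$ is the orthogonal projection of $\C^{l}$ onto $\C w_{\mu}$. Lemma \ref{lem generic} provides such vectors. We set $A_{s}=A_{t,s}$.

\section{Chern-Simons functional and proof of Theorem \ref{Thm} I1, I2, II1, II2}\label{sec CS}
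\subsection*{The value on a chain}
\begin{proof}[\textbf{Proof of Theorem} \ref{Thm} $\mathbb{I}1$, $\mathbb{I}2$]
Along a smooth path of $G_{2}$-instantons, Stokes' theorem and $d\phi=4\psi$ give
\[
16\pi^{4}\,\frac{d}{d\tau}CS(A)=2\int d\tr(\dot A\wedge F_{A})\wedge\phi=8\int\tr(\dot A\wedge F_{A})\wedge\psi=0.
\]
The chain $A_{t,s}$ is smooth in $t\in(-1,1)^{m}$ and continuous, with all its derivatives on $S^{7}$, in $t\in[-1,1]^{m}$. Hence $CS(A_{s})=CS(A_{\mathbf 1,s})$, where $\mathbf 1=(1,\dots,1)$.

At $t=\mathbf 1$ we have $L_{\mu}=0$ and $K_{\mu}=g_{\mu}^{-1}\eta g_{\mu}$, where $g_{\mu}=e^{s_{\mu}\bk/2}$. Let $\diag(q,1)\in Sp(2)$ act by $g_{\mu}^{-1}qg_{\mu}$ on the factor $\C^{2}$ of each $M_{\mu}$, and trivially on the other summands. Right translation by this element sends $\theta$ to $\theta q$ and $\eta$ to $q^{-1}\eta q$. So $A_{\mathbf 1,s}$ is a connection on the bundle associated with $V$ over $S^{4}=Sp(2)/(Sp(1)\times H)$. It is ASD, by Lemma \ref{lem link} and Proposition \ref{prop chain}.

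On $S^{4}$ the bundle $S_{1}$ has $c_{2}=1$, so $S_{k}$ has $c_{2}=\binom{k+2}{3}$. The factor $\C^{2}$ has $c_{2}=-1$, because its direct sum with $S_{1}$ is trivial. Therefore $S_{0}$, $S_{1}\otimes\C^{2}$, $S_{2}$, $S_{3}\otimes\C^{2}$, $S_{4}$ have $c_{2}=0,0,4,16,20$ respectively. The total is $4l+36m_{1}$, which proves $\mathbb{I}.1$.

Suppose all $s_{\mu}$ agree modulo $\pi$, and let $\nu=\nu(s_{1})$. The curvature then takes values in $\Lambda_{s_{1}}$, so it is horizontal for $\pi_{I_{\nu}}$. A fibre of $\pi_{I_{\nu}}$ lifts to a left translate of the closed curve $\diag(e^{\tau\nu},1)$, $0\leq\tau\leq2\pi$. Along this curve the connection form is $\pm\bi$ on each $M_{\mu}$, and zero on the other summands. So the holonomy around the fibres is trivial, and $A_{s}$ descends to a Hermitian Yang-Mills connection on $\CP^{3}$.

For general $s$, take the block of $F_{A_{s}}$ on $M_{\mu}=S_{k+1}\oplus S_{k+1}$, and take the trace of its upper diagonal entry. By Lemma \ref{lem link} and Proposition \ref{prop chain}, this trace is $\equiv(k+2)(1-t_{\mu}^{2})\beta_{\mu}$. Both sides are $H$-invariant, and $\Lambda^{-}$ has no non-zero invariant element, so they are equal. Hence $X\lrcorner F_{A_{s}}=0$ implies $X\lrcorner\beta_{\mu}=0$ for every $\mu$.

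The kernel of $\beta_{\mu}$ at $x$ is the line spanned by $x\nu(s_{\mu})$. If two angles differ modulo $\pi$, two of these lines are distinct, and so $X=0$. On the other hand, a connection pulled back by a map $f$ has $X\lrcorner F=0$ for all $X\in\ker df$. This proves $\mathbb{I}.2$.
\end{proof}

\subsection*{The Chern-Simons argument along the Hopf fibres}
For the rest of this section, $I$ and $E$ are as in Theorem \ref{Thm}.$\mathbb{II}$.

\begin{lem}\label{lem pointwise}
Write the curvature of a $G_{2}$-instanton as $F=F_{h}+\eta_{I}\wedge\Phi$, with $F_{h}$ and $\Phi$ horizontal. Then
\[
F_{h}\wedge\omega^{2}=0,\qquad \tr(F\wedge F)\wedge\re\Omega_{T}=2|\Phi|^{2}\,vol.
\]
If $\Phi=0$, then $F$ is primitive of type $(1,1)$.
\end{lem}
\begin{proof}
By \eqref{equ split}, the first identity is the horizontal part of $F\wedge\psi=0$. The horizontal part of $F\wedge\phi=-\star F$ is
\[
F_{h}\wedge\re\Omega_{T}=-\star(\eta_{I}\wedge\Phi).
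\]
This gives the last assertion. It also gives the second identity, because a horizontal $7$-form vanishes and so $\tr(F\wedge F)\wedge\re\Omega_{T}=2\tr(\eta_{I}\wedge\Phi\wedge F_{h})\wedge\re\Omega_{T}$.
\end{proof}

Parallel transport along the fibres is a broken gauge in the sense of \cite{Wang}. We close it up with the logarithm of its monodromy.

\begin{lem}\label{lem gauge}
Let $A$ be a $\gamma$-invariant connection on $\pi_{I}^{*}E$ with $|\chi_{A}|_{op}\leq\frac15$. There is a $\gamma$-invariant gauge $u$ such that $\chi=\chi_{u(A)}$ satisfies $\Lie\chi=0$ and $|\chi|_{op}\leq\frac13$.
\end{lem}
\begin{proof}
The fibres of $\pi_{I}^{*}E$ along one Hopf circle are canonically identified. So parallel transport from $x$ to $Ix$ along a quarter circle is a unitary endomorphism $h(x)$. The section $h$ is $\gamma$-invariant and parallel along $\xi$, and $|h-1|_{op}\leq\frac{\pi}{10}$. Hence $\chi_{0}=-\frac{2}{\pi}\log h$ is smooth, $\gamma$-invariant and parallel along $\xi$. Since $|y|\leq\frac\pi2|e^{iy}-1|$ for $|y|\leq\pi$, we have $|\chi_{0}|_{op}\leq\frac{\pi}{10}<\frac13$.

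The connection $A'=A-\chi_{0}\eta_{I}$ has trivial transport along quarter circles, and $|\chi_{A'}|_{op}\leq\frac{8}{15}$. Let $T_{\tau}(x)$ be its transport from $e^{-\tau I}x$ to $x$. This is $\frac\pi2$-periodic in $\tau$. Therefore
\[
u_{0}(x)=\frac{2}{\pi}\int_{0}^{\pi/2}T_{\tau}(x)\,d\tau
\]
is $\gamma$-invariant and solves $\Lie u_{0}+\chi_{A'}u_{0}=0$. It is invertible, since $|u_{0}-1|_{op}\leq\frac{\pi}{2}\cdot\frac{8}{15}<1$.

Now $\Lie(u_{0}^{*}u_{0})=0$, so the unitary $u=u_{0}(u_{0}^{*}u_{0})^{-1/2}$ solves the same equation. With the convention $d_{u(A)}=u^{-1}d_{A}u$, this says $\chi_{u(A')}=0$. Thus $\chi=u^{-1}\chi_{0}u$. It satisfies $\Lie\chi=0$ because $\chi_{0}$ is also $A'$-parallel along $\xi$.
\end{proof}

If $\Lie\chi_{A}=0$, averaging the horizontal part of $A$ over the fibres gives a decomposition
\begin{equation}\label{equ decomposition}
A=\pi_{I}^{*}B+b+\chi\,\eta_{I}.
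\end{equation}
Here $B$ is a connection on $E$, $\chi=\chi_{A}$, and $b$ is horizontal with zero average over each fibre.

\begin{prop}\label{prop identity}
For a $G_{2}$-instanton of the form \eqref{equ decomposition},
\begin{multline*}
16\pi^{4}\big(CS(A)-c_{2}(E)\big)=2\|\Lie b+[\chi,b]\|^{2}+2\|d_{B}\chi\|^{2}+24\|\chi\|^{2}\\
+2\int_{S^{7}}\eta_{I}\wedge\omega^{2}\wedge\langle b\wedge\Lie b\rangle .
\end{multline*}
\end{prop}
\begin{proof}
Let $d_{h}b$ be the horizontal part of $d_{B}b$. Then
\[
F_{h}=F_{B}+d_{h}b+\tfrac12[b\wedge b]+2\chi\omega,\qquad \Phi=\Lie b+[\chi,b]-d_{B}\chi .
\]
Any term which is linear in $b$, and whose other factors are invariant along the fibres, integrates to zero. So Lemma \ref{lem pointwise} gives
\begin{equation}\label{equ part1}
\int\tr(F_{A}\wedge F_{A})\wedge\re\Omega_{T}=2\|\Lie b+[\chi,b]\|^{2}+2\|d_{B}\chi\|^{2}.
\end{equation}
Pairing $F_{h}\wedge\omega^{2}=0$ with $\chi\eta_{I}$ and integrating, we also get
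\begin{equation}\label{equ constraint}
\int\eta_{I}\wedge\omega^{2}\wedge\big\langle\chi,F_{B}+\tfrac12[b\wedge b]\big\rangle=-12\|\chi\|^{2}.
\end{equation}

With $c=b+\chi\eta_{I}$, we have $\tr(F_{A}\wedge F_{A})-\tr(F_{B}\wedge F_{B})=-d\,cs$, where
\[
cs=2\langle c\wedge F_{B}\rangle+\langle c\wedge d_{B}c\rangle+\tfrac13\langle c\wedge[c\wedge c]\rangle .
\]
Only the terms of $cs$ containing $\eta_{I}$ survive in $cs\wedge\omega^{2}$. Dropping those which are linear in $b$ and using \eqref{equ constraint}, we find
\begin{align*}
\int cs\wedge\omega^{2}&=\int\eta_{I}\wedge\omega^{2}\wedge\Big(2\big\langle\chi,F_{B}+\tfrac12[b\wedge b]\big\rangle+2|\chi|^{2}\omega-\langle b\wedge\Lie b\rangle\Big)\\
&=-12\|\chi\|^{2}-\int\eta_{I}\wedge\omega^{2}\wedge\langle b\wedge\Lie b\rangle .
\end{align*}
Since $d(\eta_{I}\wedge\omega)=2\omega^{2}$, Stokes' theorem and \eqref{equ CW} give
\[
\int\tr(F_{A}\wedge F_{A})\wedge\eta_{I}\wedge\omega=16\pi^{4}c_{2}(E)-2\int cs\wedge\omega^{2}.
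\]
Adding \eqref{equ part1} proves the formula, by \eqref{equ split}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{Thm} $\mathbb{II}1$, $\mathbb{II}2$]
By Lemma \ref{lem gauge}, we may assume that $A$ has the form \eqref{equ decomposition}, with $b$ invariant under $\gamma$ and $|\chi|_{op}\leq\frac13$. Along the fibres, $b$ has period $\frac\pi2$ and zero average. Wirtinger's inequality gives $\|\Lie b\|\geq4\|b\|$, and therefore
\[
\|[\chi,b]\|\leq\tfrac23\|b\|\leq\tfrac16\|\Lie b\|.
\]
Pointwise, $|\omega^{2}\wedge\langle b\wedge\Lie b\rangle|\leq2|b||\Lie b|$. So the last term in Proposition \ref{prop identity} is at least $-4\|b\|\|\Lie b\|\geq-\|\Lie b\|^{2}$. Hence
\[
16\pi^{4}\big(CS(A)-c_{2}(E)\big)\geq\Big(2\cdot\frac{25}{36}-1\Big)\|\Lie b\|^{2}+24\|\chi\|^{2}\geq0.
\]
Equality forces $b=0$ and $\chi=0$. Then $A=\pi_{I}^{*}B$, and $B$ is Hermitian Yang-Mills by Lemma \ref{lem pointwise}. The converse is \eqref{equ CW}. This proves $\mathbb{II}.1$.

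If $A$ is sufficiently $C^{1}$-close to $\pi_{I}^{*}B$, then $|\chi_{A}|_{op}\leq\frac15$ and $|CS(A)-c_{2}(E)|<1$. An integral value must then equal $c_{2}(E)$. So $\mathbb{II}.2$ follows from $\mathbb{II}.1$.
\end{proof}

\section{Holonomy and gauge equivalence: proof of Theorem \ref{Thm} I3, I4, II3}\label{sec hol}
\subsection*{The Lie algebra generated by a chain}
We regard $A=A_{s}$ as a left-invariant form on $Sp(2)$, that is, as a linear map $\mathfrak{sp}(2)\to\mathfrak{su}(V)$. Let $\g$ be the real Lie algebra generated by its image. It contains the action of the Lie algebra $\mathfrak h$ of $H$.

We use H.-C.~Wang's theorem on invariant connections \cite[Chapter II, Theorem 11.8]{KN}. It says that the holonomy algebra is the smallest subspace which contains the values of the curvature and is stable under brackets with all $A(Y)$. This subspace is an ideal of $\g$. So \emph{if $\g$ is simple, it is the holonomy algebra}, since $A$ is not flat.

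For $y\in\im\HH$, let $y_{\mu}\in\mathfrak{su}(V)$ act by $y$ on the factor $\C^{2}$ of $M_{\mu}$, and by zero on $M_{\mu}^{\perp}$. Call $Y\in\mathfrak{sp}(2)$ \emph{off-diagonal} if $\eta(Y)=\alpha(Y)=0$. When working with the link $\mu$, we identify such a $Y$ with the quaternion $\theta(Y)g_{\mu}$. From Definition \ref{Def link} we read off
\begin{equation}\label{equ equivariance}
R(Yy)=R(Y)y,\qquad L(Y\bi)=-\bi L(Y),\qquad L(Y\bj)=\bj L(Y),\qquad L(Y\bk)=\bk L(Y).
\end{equation}

\begin{lem}\label{lem contains}
For every $\mu$, the algebra $\g$ contains all $y_{\mu}$, and it contains $a_{\mu}(Y)$ and $L_{\mu}(Y)-L_{\mu}(Y)^{*}$ for all off-diagonal $Y$.
\end{lem}
\begin{proof}
The element $Z=A(\diag(\bk,0))$ equals $\sum t_{\mu}\bk_{\mu}$. Let $y$ range over the span of $\bi,\bj$. The $\mu$-th component of $A(\diag(y,0))$ then ranges over the span of $\bi_{\mu},\bj_{\mu}$, because $t_{\mu}\neq0$. On this plane $\ad(Z)^{2}=-4t_{\mu}^{2}$. These numbers are distinct, so a polynomial in $\ad(Z)^{2}$ isolates each component. Thus $\g$ contains $\bi_{\mu},\bj_{\mu}$, and hence $\bk_{\mu}$.

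For off-diagonal $Y$, we have $K_{\mu}(Y)=0$, and $\bj_{\mu}$ commutes with all the other links. So $a_{\mu}(Y)=-\ad(\bj_{\mu})^{2}A(Y)\in\g$. Finally, \eqref{equ equivariance} gives
\[
[\bj_{\mu},a_{\mu}(Y)]+a_{\mu}(Y\bj)=2\big(L_{\mu}(Y\bj)-L_{\mu}(Y\bj)^{*}\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem irred}
$\g$ acts irreducibly on $V$.
\end{lem}
\begin{proof}
Let $C$ be self-adjoint and commute with $\g$. It preserves $M_{\mu}$, which is the image of $\bj_{\mu}$. The space $M_{\mu}$ is irreducible under $\mathfrak h$ together with the $y_{\mu}$, so $C$ acts on it by a scalar $c_{\mu}$.

Since $\lambda_{\mu},\rho_{\mu}\neq0$, the vectors $a_{\mu}(Y)f$, with $f\in M_{\mu}$ and $Y$ off-diagonal, span a subspace with non-zero projection to both ends of the link. This subspace is $H$-invariant, and the ends are inequivalent irreducible representations. So it is the sum of the two ends. Hence $C=c_{\mu}$ on both ends, and in particular on $S_{2}\otimes w_{\mu}$.

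Distinct eigenspaces of $C$ are orthogonal. By \eqref{equ linked}, all $c_{\mu}$ therefore agree, and the links span $V$. So $C$ is a scalar.
\end{proof}

\begin{lem}\label{lem real}
If all $w_{\mu}$ are real, then $\g$ commutes with an anti-unitary involution of $V$. If \eqref{equ nonreal} holds, it commutes with none.
\end{lem}
\begin{proof}
Let $J$ be the conjugate-linear ring automorphism of $\C[z_{1},z_{2}]$ with $Jz_{1}=z_{2}$ and $Jz_{2}=-z_{1}$. It is anti-unitary and commutes with $H$, and $J^{2}=(-1)^{k}$ on $S_{k}$. On real tangent vectors and at any angle, $JP=QJ$ and $JQ=-PJ$.

For even $k$, define $T=(-1)^{k/2}J$ on the summands $S_{k}$, combined with complex conjugation on $\C^{l}$. On the middle summand of a link of type $k$, define
\[
T(f_{1},f_{2})=(-1)^{k/2}(Jf_{2},-Jf_{1}).
\]
Then $T^{2}=1$, and $T$ commutes with $\mathfrak h$ and with all $K_{\mu}$. If the $w_{\mu}$ are real, the relations for $J$ give $TL_{\mu}=L_{\mu}T$ and $TR_{\mu}=R_{\mu}T$. Since $T$ is anti-unitary, it commutes with the adjoints too, and so with $\g$.

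Conversely, let $T$ be anti-unitary and commute with $\g$. As in Lemma \ref{lem irred}, it preserves each $M_{\mu}$, and hence the sum of the ends of each link. It also preserves the $H$-isotypic components of $V$, so it preserves each $S_{2}\otimes w_{\mu}$. It therefore commutes with the orthogonal projections onto these spaces. The trace of any product of these projections is then real, which contradicts \eqref{equ nonreal}.
\end{proof}

\subsection*{Proof of the remaining statements}
\begin{proof}[\textbf{Proof of Theorem} \ref{Thm} $\mathbb{I}3$, $\mathbb{I}4$, $\mathbb{II}3$]
Let $e$ be the unit vector $1$ in the end $S_{0}$ of the first link. For off-diagonal $Y$, the vectors $L_{1}(Y)e$ form a real $4$-dimensional subspace of $M_{1}$. The Hermitian product of two of them is $\lambda_{1}^{2}$ times the trace of a quaternion, so it is real. Let $U$ be the real span of these vectors and $e$. The elements $L_{1}(Y)-L_{1}(Y)^{*}$ of $\g$ generate $\mathfrak{so}(U)\cong\mathfrak{so}(5)$.

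By Lemmas \ref{lem irred} and \ref{lem dichotomy}, $\g$ is either $\mathfrak{su}(n)$ or the $\mathfrak{so}(n)$ of a real form of $V$. Lemma \ref{lem real} shows that it is the Lie algebra of $G$. It is simple, so it is the holonomy algebra. The holonomy group is connected because $S^{7}$ is simply connected. This proves $\mathbb{I}.3$.

For $\mathbb{I}.4$, adding $\pi$ to $s_{\mu}$ replaces $g_{\mu}$ by $g_{\mu}\bk$. By \eqref{equ equivariance}, this replaces $(L,K,R)$ by $(\bk L,\bk^{-1}K\bk,R\bk)$. For lower $\mu$, this is conjugation by the gauge equal to $\bk$ on $M_{\mu}$ and $-1$ on the end $S_{0}$. For upper $\mu$, it is conjugation by the gauge equal to $-\bk$ on $M_{\mu}$ and $-1$ on the end $S_{4}$. In both cases the gauge is the identity on the other summands, so the other links are unchanged.

Conversely, suppose $u(A_{s})=A_{s'}$, where $u:Sp(2)\to U(V)$ is $H$-equivariant. Every left translate of $u$ has the same property. By irreducibility it is a scalar multiple of $u$, and the scalars form a continuous character of $Sp(2)$. This character is trivial, so $u$ is constant. Thus $A_{s}(Y)$ and $A_{s'}(Y)$ are conjugate for all $Y$.

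For $Y=\diag(y,0)$ with $y\neq0$, the non-zero eigenvalues of $A_{s}(Y)$ are
\[
\pm i\Big(t_{\mu}^{2}|y|^{2}+(1-t_{\mu}^{2})\langle y,\nu(s_{\mu})\rangle^{2}\Big)^{1/2},\qquad 1\leq\mu\leq m,
\]
where the norm and inner product are the Euclidean ones on $\im\HH$. For $y$ near $\bk$ these are near the distinct numbers $\pm it_{\mu}$. So $\langle y,\nu(s_{\mu})\rangle^{2}=\langle y,\nu(s'_{\mu})\rangle^{2}$ for all such $y$ and all $\mu$. This gives $s-s'\in\pi\Z^{m}$.

For $\mathbb{II}.3$, take $I=I_{\bi}$. By $\mathbb{I}.2$ and $\mathbb{I}.3$, we have $A_{0}=\pi_{I}^{*}B$ with $B$ irreducible and Hermitian Yang-Mills. Left translation by $-1\in Sp(2)$ covers the antipodal map and preserves every $A_{s}$. The half turn $\gamma^{2}$ covers the same map and preserves $A_{0}$. By irreducibility the two lifts differ by a constant scalar, so every $A_{s}$ is $\gamma^{2}$-invariant. For $s=(0,\dots,0,\epsilon)$ with $0<\epsilon<\pi$, the instanton $A_{s}$ has integral Chern-Simons value and is not a pullback. It converges smoothly to $A_{0}$ as $\epsilon\to0$.
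\end{proof}

\section{Appendix}
\subsection*{Irreducible Lie algebras containing $\mathfrak{so}(5)$}
Call a real subspace $U$ of a Hermitian space $V$ \emph{Euclidean} if the Hermitian product is real on it. We let $\mathfrak{so}(U)$ act complex-linearly on $U_{\C}=U\oplus iU$, and by zero on $U_{\C}^{\perp}$.

\begin{lem}\label{lem dichotomy}
Suppose that $\g\subset\mathfrak{su}(V)$ acts irreducibly and contains $\mathfrak{so}(U)$ for a Euclidean $U$ with $\dim U\geq5$. Then either $\g=\mathfrak{su}(V)$, or $\g=\mathfrak{so}(U')$ for a Euclidean $U'$ with $U'_{\C}=V$.
\end{lem}
\begin{proof}
Enlarge $U$ until it is maximal with $\mathfrak{so}(U)\subset\g$, and let $V'=U_{\C}^{\perp}$. As a real $\mathfrak{so}(U)$-module,
\[
\mathfrak u(V)=\mathfrak{so}(U)\oplus i\,Sym_{0}^{2}U\oplus i\R\oplus(U\otimes_{\R}V')\oplus\mathfrak u(V').
\]
The off-diagonal summand $U\otimes_{\R}V'$ is the isotypic component of the absolutely irreducible module $U$. So the off-diagonal parts of the elements of $\g$ lie in $\g$, and they form $U\otimes W$ for a real subspace $W\subset V'$.

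If $0\neq f\in W$, then $U\oplus\R f$ is Euclidean and $\mathfrak{so}(U\oplus\R f)\subset\g$. This contradicts maximality, so $W=0$. Hence $U_{\C}$ is $\g$-invariant, and $U_{\C}=V$. Now $\mathfrak{su}(V)=\mathfrak{so}(U)\oplus i\,Sym_{0}^{2}U$, and the second summand is irreducible. The two alternatives follow.
\end{proof}

\subsection*{Choice of the attaching vectors}
\begin{lem}\label{lem generic}
If $\max(m_{0},m_{1})\leq l\leq m_{0}+m_{1}$, there are real vectors $w_{\mu}$ as in Definition \ref{Def chain} which satisfy \eqref{equ linked}. If also $m_{0},m_{1}\geq2$ and $l\geq3$, there are complex ones which satisfy both \eqref{equ linked} and \eqref{equ nonreal}.
\end{lem}
\begin{proof}
Take the first $m_{0}$ standard basis vectors as the lower vectors. Take the first $m_{1}$ columns of a matrix $W$ as the upper ones, with $W\in SO(l)$ in the real case and $W\in U(l)$ in the complex case. Both groups are connected, and each required condition fails on a real-analytic subset. So it is enough to satisfy the conditions one at a time.

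A signed permutation matrix makes any given inner product non-zero. Another one makes the vectors span, since $l\leq m_{0}+m_{1}$. For \eqref{equ nonreal}, take $W$ block diagonal with first block $(3^{-1/2}e^{2\pi i\,jk/3})_{1\leq j,k\leq3}$. The trace is then $\frac19e^{\pm2\pi i/3}$.
\end{proof}

\end{document}
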